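\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[The minimum $b_2$ problem is undecidable]{The minimum $b_2$ problem for right-angled Artin groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(G)$ be the least second Betti number of a closed oriented 4-manifold with fundamental group $G$. Hildum conjectured that for a right-angled Artin group, $h(G)$ is given by a formula in the mod 2 cohomology ring. We disprove this with a graph on 20 vertices, for which the formula gives 54 and the true value is 55, and we show that the error can grow linearly with the size of the graph.

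No computable formula can replace the conjectured one: we reduce Hilbert's tenth problem to deciding whether $h(G)=b_2(G)$. On the other hand, we prove the conjecture for almost all graphs. We also find right-angled Artin groups for which $h$ is not additive under free products, and for which the smooth and topological minima differ.
\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group $G$ occurs as the fundamental group of a closed oriented 4-manifold, and one may ask how small such a manifold can be. Write $\mathcal M(G)$ for the class of closed, oriented topological 4-manifolds with fundamental group $G$, and put
\[
h(G)=\min\{b_2(M)\mid M\in\mathcal M(G)\}.
\]
A manifold attaining the minimum is a \emph{realizing manifold}. Finding $h(G)$ is equivalent to finding the minimal Euler characteristic, which was introduced by Hausmann and Weinberger \cite{HW} and studied by Kotschick \cite{Ko} among others. Kirk and Livingston \cite{KL} computed $h$ for free abelian groups.

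Hildum \cite{Hi} took up the problem for right-angled Artin groups, or RAAGs. The RAAG of a finite graph has a generator for each vertex and a commutator relation for each edge. For a prime $p$, let $m_p(G)$ be the largest rank of the form $(x,y)\mapsto\langle x\cup y,\alpha\rangle$ on $H^2(G;\Z_p)$, as $\alpha$ ranges over $H_4(G;\Z_p)$. Hildum showed that $h(G)\geq 2b_2(G)-m_p(G)$, and called $G$ \emph{cohomologically minimal} when equality holds for $p=2$. She established equality for graphs without 4-cliques and for several infinite families of grids and strings of cliques, and proposed the following.

\begin{conj}[Hildum {\cite[Conjecture 1.3]{Hi}}]\label{conj}
Every RAAG $G$ satisfies $h(G)=2b_2(G)-m_2(G)$.
\end{conj}

Hambleton and Hildum \cite{HH} went on to study the classification of 4-manifolds with these fundamental groups, and the conjecture is recalled in the recent note \cite{ME}. We know of no earlier counterexample. Our first theorem provides one.

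\begin{theorem}\label{counter}
There is a RAAG $G$, defined by a graph with 20 vertices, such that $b_2(G)=m_2(G)=54$ and $h(G)=55$. Moreover, $h(G*G)=109$.
\end{theorem}

Thus $h$ is not additive under free products of RAAGs, although it is additive on cohomologically minimal ones \cite[Theorem 1.4]{Hi}. The conjectured formula can also be wrong by a fixed proportion.

\begin{theorem}\label{gap}
For each $k\geq1$ there is a RAAG $G$ with connected graph such that $b_2(G)=m_2(G)=126k$ and $h(G)\geq127k$.
\end{theorem}

One might hope to repair the conjecture by using other primes or other invariants of the graph. Our main theorem rules out every computable repair.

\begin{theorem}\label{undecidable}
There is an algorithm that turns a polynomial $P\in\Z[x_1,\dots,x_n]$ into a graph whose RAAG $G$ satisfies $m_2(G)=b_2(G)$ and
\[
h(G)=b_2(G)\iff P\text{ has a zero in }\Z^n.
\]
Consequently no algorithm computes $h$ from the graph, and none decides whether a RAAG is cohomologically minimal. The same holds if $h$ is defined using smooth manifolds.
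\end{theorem}

In the positive direction, the conjecture holds for almost all graphs. Put $\varepsilon(G)=0$ if $b_2(G)$ is even and $\varepsilon(G)=1$ if it is odd.

\begin{theorem}\label{random}
Fix $0<p\leq1$, and let $G$ be the RAAG of a random graph on $n$ vertices in which edges appear independently with probability $p$. With probability tending to $1$ as $n\to\infty$, the group $G$ is cohomologically minimal, $h(G)=b_2(G)+\varepsilon(G)$, and there is a smooth realizing manifold.
\end{theorem}

Finally, Miller Eismeier \cite{ME} has shown that the smooth and topological minima can differ, using the fundamental group of an aspherical manifold of Davis and Januszkiewicz. The construction behind Theorem \ref{counter} shows that they already differ for a RAAG.

\begin{theorem}\label{smooth}
There is a RAAG $G$ with $h(G)=b_2(G)=228$ such that every realizing manifold has signature $\pm8$ and admits no smooth structure.
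\end{theorem}

Section \ref{obstruction} describes the lower bounds, and Section \ref{tools} gives the constructions of 4-manifolds. Theorems \ref{counter}, \ref{smooth} and \ref{gap} are proved in Section \ref{examples}, Theorem \ref{undecidable} in Section \ref{hilbert}, and Theorem \ref{random} in Section \ref{almostall}.

\section{The cohomological obstruction}\label{obstruction}

\subsection{The cup product form}
Let $G$ be the RAAG of a graph $\Gamma$. Its cohomology ring is the exterior algebra on classes $z_a$, one for each vertex, modulo the products $z_az_b$ with $a$ and $b$ non-adjacent \cite{CD}. The edges, once oriented, form a basis of $H^2(G)$, so $b_2(G)$ is the number of edges. A class $\alpha\in H_4(G)$ is the same as an alternating function
\[
\alpha(a,b,c,d)=\langle z_az_bz_cz_d,\alpha\rangle
\]
that vanishes unless $\{a,b,c,d\}$ is a 4-clique. It is therefore specified by one arbitrary integer for each 4-clique, which we call the \emph{coefficient} of that clique. Let $\phi_\alpha$ be the symmetric form on $H^2(G)$ whose matrix entry at the edges $ab$ and $cd$ is $\alpha(a,b,c,d)$. Its diagonal is zero, so it is even, and its rank mod 2 is even.

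Part (a) of the next lemma is Hildum's bound. Part (b) appears in \cite{KL} for free abelian groups.

\begin{lemma}\label{lower}
Let $M\in\mathcal M(G)$, let $f\colon M\to K(G,1)$ induce an isomorphism on $\pi_1$, and put $\alpha=f_*[M]$.
\begin{enumerate}
\item[(a)] $b_2(M)\geq2b_2(G)-m_p(G)\geq b_2(G)$ for every prime $p$.
\item[(b)] If $b_2(M)=b_2(G)$, then the intersection form of $M$ is isomorphic to $\phi_\alpha$. In particular, $\phi_\alpha$ is unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
The homology of $M$ is torsion free because $H_1(M)$ is. By Hopf's theorem $H_2(M)$ maps onto the free abelian group $H_2(G)$. Hence $f^*$ embeds $H^2(G)$ as a direct summand of the group $H^2(M)$, and the intersection form restricts to $\phi_\alpha$ on it. This proves (b). Mod $p$, the radical of $\phi_\alpha$ has dimension at least $b_2(G)-m_p(G)$. It lies in the orthogonal complement of $H^2(G;\Z_p)$, which has dimension $b_2(M)-b_2(G)$. This proves (a).
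\end{proof}

\subsection{Computing the determinant from the graph}
Call two edges \emph{opposite} if they are disjoint and together span a 4-clique. Only opposite edges can give a nonzero entry of $\phi_\alpha$. Call an edge \emph{private} if it lies in exactly one 4-clique.

Suppose that row $x$ of a symmetric matrix is zero except for an entry $t$ in column $y\neq x$. The determinant is then $-t^2$ times the determinant of the matrix with rows and columns $x,y$ deleted. We call this \emph{cancelling} $x$ against $y$. A private edge can always be cancelled against its opposite edge, so if $\phi_\alpha$ is unimodular, every 4-clique with a private edge has coefficient $\pm1$.

To \emph{join} two disjoint edges is to add the four \emph{cross edges} between them, which makes the two edges opposite.

\begin{lemma}\label{joins}
Let $\Gamma$ be obtained from $\Gamma_0$ by joining some pairs of edges that lie in different components. Suppose that no two components are joined twice and no three components are pairwise joined. Then the 4-cliques of $\Gamma$ are those of $\Gamma_0$ together with one for each join, and all cross edges are private.
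\end{lemma}

\begin{proof}
A clique meets at most two components of $\Gamma_0$. If it meets two, each of its vertices has a neighbor in the other component, and so lies on one of the two joined edges.
\end{proof}

\section{Tools for 4-manifold constructions}\label{tools}

\subsection{Connected sums and surgeries}
The following is the method of \cite{KL}, also used throughout \cite{Hi}.

\begin{lemma}\label{assemble}
Let $F$ be a free group of finite rank. Let $N_1,\dots,N_k$ be smooth closed oriented 4-manifolds, each with a finite presentation of its fundamental group whose relators have all exponent sums zero. Substitute an element of $F$ for each generator of each presentation, and let $H$ be the quotient of $F$ by the resulting relators. Then there is a smooth $M\in\mathcal M(H)$ with $b_2(M)=\sum b_2(N_i)$.
\end{lemma}

\begin{proof}
Take the connected sum of the $N_i$ with a copy of $S^1\times S^3$ for each generator of $F$. For each generator $x$ of each presentation, perform surgery on a curve representing $xw^{-1}$, where $w$ is the element substituted for $x$. These curves are linearly independent in $H_1$. Each surgery raises $\chi$ by 2 and lowers $b_1$ by 1, so it preserves $b_2$.
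\end{proof}

We refer to the $N_i$ as \emph{pieces}. The piece $T^2\times S^2$ has $b_2=2$ and imposes one commutator. The piece $T^4$ has $b_2=6$ and makes four given elements commute; this is the \emph{4-reduction} of \cite{KL}. The piece $T^2\times\Sigma_2$, where $\Sigma_2$ has genus two, has $b_2=10$. Given elements $s,t,a,b,c,d$, it makes $s$ and $t$ commute with each other and with $a,b,c,d$, and it imposes $[a,b][c,d]=1$.

\subsection{Doubled graphs}
Let $\Delta$ be a triangle-free graph. Define $D(\Delta)$ by taking disjoint edges $a_ub_u$, one for each vertex $u$ of $\Delta$, and joining $a_ub_u$ to $a_wb_w$ whenever $uw$ is an edge of $\Delta$. By Lemma \ref{joins}, the 4-cliques correspond to the edges of $\Delta$. Put $\alpha_{uw}=\alpha(a_u,b_u,a_w,b_w)$. Then
\begin{equation}\label{split}
\phi_\alpha\cong(\alpha_{uw})\ \oplus\bigoplus_{uw\in E(\Delta)}\begin{pmatrix}0&\alpha_{uw}\\ \alpha_{uw}&0\end{pmatrix}^{\oplus2}.
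\end{equation}
If $\phi_\alpha$ is unimodular, the first summand must be a \emph{signing} of $\Delta$, by which we mean a symmetric matrix obtained from the adjacency matrix by changing signs.

\begin{prop}\label{doubled}
Let $G$ be the RAAG of $D(\Delta)$. Suppose that some signing $A$ of $\Delta$ is the restriction of a unimodular symmetric form $L$ of rank $n$ to part of a basis. Then $h(G)\leq n+4|E(\Delta)|$.
\end{prop}

\begin{proof}
We first place a configuration of spheres in a simply connected manifold. Start with an oriented unlink whose components are indexed by the vertices of $\Delta$. For each edge $uw$, make one crossing change between components $u$ and $w$ so that their linking number becomes $A_{uw}$. Give these components framing zero, and add further framed components so that the linking matrix is $L$. Let $X$ be the result of attaching 2-handles to $B^4$ along this link. Then $\partial X$ is a homology sphere, so it bounds a contractible topological manifold $C$ by Freedman's theorem \cite[Theorem 1.4$'$]{Fr}. The closed manifold $V=X\cup C$ has $\chi(V)=2+n$.

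The crossing changes, capped off by standard disks for the unlink, trace out disks $D_u\subset B^4$. With the cores of the handles they form smooth spheres $S_u\subset X$ with trivial normal bundles. Two of them meet in one transverse point if their indices are adjacent in $\Delta$, and are disjoint otherwise.

The exterior of the disks in $B^4$ is built from the exterior of their boundary link using a 2-handle for each crossing change, a 3-handle for each disk, and a 4-handle. Its fundamental group is therefore generated by loops in $S^3$. The 2-handles of $X$, with or without their cores, add no generators. Hence $\pi_1(X-\bigcup S_u)$ is generated by loops in $\partial X$. These loops die in $C$, so $V-\bigcup S_u$ is simply connected.

We now replace each normal disk by a punctured torus. Let $S_u^\circ$ be $S_u$ with an open disk removed around each intersection point. A plumbing neighborhood of the spheres is a union of parts $S_u^\circ\times D^2$, one for each vertex, and parts $D^2\times D^2$, one for each edge. Let $V^\circ$ be the closure of its complement. Take once-punctured tori $T_u$ with $\pi_1(T_u)=\langle a_u,b_u\rangle$. Replace $S_u^\circ\times D^2$ by $S_u^\circ\times T_u$, and replace the part for the edge $uw$ by $T_u\times T_w$, gluing $T_u\times\partial T_w$ to the corresponding part of $\partial S_u^\circ\times T_u$, and likewise for $w$. The new plumbing has the same boundary as the old one. Its union with $V^\circ$ is a closed oriented manifold $M$.

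Choose base points in the circles $\partial T_u$. By van Kampen's theorem, the fundamental groups of the components of the new plumbing are generated by the $a_u$ and $b_u$, the loops in the $S_u^\circ$, and a loop for each independent cycle of $\Delta$. The last two kinds of loop, together with the circles $\partial T_u=[a_u,b_u]$, generate the fundamental groups of the boundary components. They are exactly what is killed by attaching the simply connected manifold $V^\circ$. The only other relations that survive come from $T_u\times T_w$, and say that $a_u,b_u$ commute with $a_w,b_w$. Thus $\pi_1(M)=G$.

Since $\chi(T_u)=-1$ and $\chi(S_u^\circ)=2-\deg u$, we have
\[
\chi(M)=\chi(V)-2\sum_u\chi(S_u^\circ)=2+n-4|V(\Delta)|+4|E(\Delta)|.
\]
As $b_1(M)=2|V(\Delta)|$, this gives $b_2(M)=n+4|E(\Delta)|$.
\end{proof}

\subsection{Circles times 3-manifolds}
Let $\Lambda$ be a graph with vertices $x_1,\dots,x_n$. Let $F$ be the free group on the vertices, with lower central series $\gamma_kF$, and let $R$ be the normal closure of the edge commutators. These commutators generate the abelian group $R/[F,R]$ and are independent in $\gamma_2F/\gamma_3F$. So $R/[F,R]$ is free abelian on the edges, and $R\cap\gamma_3F=[F,R]$.

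Sullivan \cite{Su} showed that every alternating 3-form is the triple cup product of a 3-manifold. We need a version with control of the fundamental group.

\begin{lemma}\label{three}
Let $\mu$ be an alternating integer function on triples of vertices of $\Lambda$ that vanishes except on triangles. There is a closed oriented 3-manifold $Y$ with $\pi_1(Y)=\langle x_1,\dots,x_n\mid w_1,\dots,w_n\rangle$, where $w_r\in R$ and
\begin{equation}\label{longitude}
w_r\equiv\prod_{j<k}[x_j,x_k]^{\mu(x_r,x_j,x_k)}\pmod{[F,R]}.
\end{equation}
\end{lemma}

\begin{proof}
A pure braid $\beta$ acts on $F$ by $x_r\mapsto w_rx_rw_r^{-1}$, where the longitude $w_r=w_r(\beta)$ has exponent sum zero in $x_r$. Zero-framed surgery on the closure of $\beta$ has fundamental group $\langle x_1,\dots,x_n\mid w_1,\dots,w_n\rangle$. Longitudes compose by the rule $w_r(\beta\beta')=\beta(w_r(\beta'))\,w_r(\beta)$. The standard generator $A_{ij}$, for $i<j$, has
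\[
w_i=x_ix_jx_i^{-1},\qquad w_j=x_i,\qquad w_r=[x_i,x_j]\quad(i<r<j),
\]
and its other longitudes are trivial; see \cite[Chapter 1]{Bi}.

If $x_ix_j$ is an edge, these formulas show that $A_{ij}$ fixes every element of $F$ modulo $R$. On the group generated by such $A_{ij}$, the map $\beta\mapsto w_r(\beta)R$ is therefore an antihomomorphism to $F/R$. For a triangle $x_ix_jx_k$ with $i<j<k$, it sends $A_{ij}$ and $A_{ik}$ into the abelian subgroup $\langle x_i,x_j,x_k\rangle$. So it kills $\beta_{ijk}=[A_{ij},A_{ik}]$. Hence any product of powers of the $\beta_{ijk}$ has all its longitudes in $R$.

The longitudes of such a product, modulo $\gamma_3F$, are given by Milnor's triple linking numbers \cite{Mi}. These are alternating in their three indices, and they add under products by the composition rule. The braid $\beta_{ijk}$ is Borromean on the strands $i,j,k$ and becomes trivial if one of these strands is deleted. So its triple linking number is $\pm1$ on this triple and zero on the others. Taking $\beta=\prod\beta_{ijk}^{\pm\mu(x_i,x_j,x_k)}$ with suitable signs gives (\ref{longitude}) modulo $\gamma_3F$, and hence modulo $[F,R]$.
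\end{proof}

\begin{defn}
A \emph{coned graph} is a graph with a chosen set $S$ of pairwise non-adjacent vertices that meets every 4-clique. Edges that meet $S$ are \emph{rows}, and the other edges are \emph{columns}.
\end{defn}

In a coned graph, each pair of opposite edges consists of a row and a column. Thus
\[
\phi_\alpha=\begin{pmatrix}0&B_\alpha\\ B_\alpha^t&0\end{pmatrix},\qquad B_\alpha(sa,bc)=\alpha(s,a,b,c),
\]
and $\phi_\alpha$ is unimodular exactly when $B_\alpha$ is square and unimodular. Lemma \ref{three} lets us impose the rows of $B_\alpha$ as relations among commutators, but only modulo $[F,R]$. To remove this error, we enlarge the graph in a way that makes the commutators central.

\begin{prop}\label{complete}
From a coned graph $\Gamma$ with equally many rows and columns one can construct a graph $\widehat\Gamma$, with RAAG $\widehat G$, for which the following are equivalent.
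\begin{enumerate}
\item[(i)] $h(\widehat G)=b_2(\widehat G)$.
\item[(ii)] $B_\alpha$ is unimodular for some integral class $\alpha$.
\item[(iii)] Some smooth $M\in\mathcal M(\widehat G)$ has $b_2(M)=b_2(\widehat G)$.
\end{enumerate}
If $\det B_\alpha$ is odd for some $\alpha$, then $m_2(\widehat G)=b_2(\widehat G)$.
\end{prop}

\begin{proof}
For each column $f$ and each vertex $c\notin S$ of $\Gamma$, do the following. Add four new disjoint edges $g_1,f_1,g_2,f_2$, and join each edge of the sequence $f,g_1,f_1,g_2,f_2$ to the next. Then, for each of the two ends $q$ of $f_2$, add a 4-clique consisting of $c$, $q$ and two new vertices. This adds 32 edges for each pair $(f,c)$. Call the result $\widehat\Gamma$.

Inspecting the neighbors of the new vertices shows that each pair $(f,c)$ creates just six 4-cliques: the four joins and the two added cliques. The cross edges, the edges of the two added cliques, and $f_2$ are all private. Cancel the cross edges and the edges of the added cliques. Then cancel $f_2$ against $g_2$, and $f_1$ against $g_1$. If $\widehat\alpha\in H_4(\widehat G)$ has the same coefficients as $\alpha$ on $\Gamma$, we obtain
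\[
\det\phi_{\widehat\alpha}=\pm\nu\,(\det B_\alpha)^2,
\]
where $\nu$ is a monomial in the coefficients of the new cliques. This proves the last statement. With Lemma \ref{lower} it also shows that (i) implies (ii). Clearly (iii) implies (i).

Assume (ii). For $s\in S$, apply Lemma \ref{three} to the graph spanned by the neighbors of $s$, with $\mu=\alpha(s,\cdot,\cdot,\cdot)$, to obtain $Y_s$. The piece $S^1\times Y_s$ has $b_2=2\deg s$. It makes $s$ commute with its neighbors and imposes the relators of $Y_s$. The sum of these Betti numbers is twice the number of rows, which is the number of edges of $\Gamma$.

Write $[e]$ for the commutator of the ends of an edge $e$. For each pair $(f,c)$ use two pieces $T^2\times\Sigma_2$, with torus factors $g_1$ and $g_2$ and surface relations $[f][f_1]=1$ and $[f_1][f_2]=1$. Use also a piece $T^4$ for each of the two added cliques. These four pieces contribute 32 to $b_2$. Lemma \ref{assemble} now gives a smooth manifold $M$ with $b_2(M)=b_2(\widehat G)$. Its fundamental group $H$ is generated by the vertices of $\widehat\Gamma$, and all of its relations hold in $\widehat G$. It remains to show that every edge commutator is trivial in $H$.

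In $H$ we have $[f]=[f_2]$, and both ends of $f_2$ commute with $c$. So the commutator of every column commutes with every vertex of $\Gamma-S$. Let $F$ and $R$ be defined from the graph $\Gamma-S$. Then $F\to H$ kills $[F,R]$, and we obtain a homomorphism to $H$ from $R/[F,R]$, the free abelian group on the columns. By (\ref{longitude}) it kills the rows of $B_\alpha$. These rows generate, so $[f]=1$ for every column $f$. It follows that $[f_1]=[f_2]=1$. Every other edge commutator is imposed directly by a piece, so $H=\widehat G$.
\end{proof}

\section{Examples of RAAGs that are not cohomologically minimal}\label{examples}

\subsection{Trees of pentagons}
For a forest $T$, let $\Delta_T$ be obtained by attaching a 5-cycle $u,p_1,p_2,p_3,p_4$ at each vertex $u$ of $T$, where the $p_i$ are new vertices. This graph is triangle-free.

Let $A$ be a signing of $\Delta_T$, and let $\epsilon_u$ be the product of the five signs around the pentagon at $u$. The span of $p_1,\dots,p_4$ is unimodular of signature zero, so it splits off orthogonally. After changing the signs of the $p_i$, we may assume that $u\cdot p_4=\epsilon_u$ and that the other four signs of the pentagon are $1$. The vector
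\[
u'=u-(p_2-p_4)-\epsilon_u(p_3-p_1)
\]
is then orthogonal to the $p_i$ and has square $2\epsilon_u$. Therefore
\begin{equation}\label{reduce}
A\cong U\oplus A_T,
\end{equation}
where $U$ is unimodular of signature zero, and $A_T$ is a signing of $T$ with the entries $2\epsilon_u$ placed on the diagonal. All choices of signs in $A_T$ occur.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $T$ be a single edge, so that $\Delta_T$ consists of two pentagons connected by an edge. It has 10 vertices and 11 edges. Let $G$ be the RAAG of $D(\Delta_T)$, which has 20 vertices and $10+44=54$ edges. For every signing,
\[
\det A_T=\det\begin{pmatrix}\pm2&1\\ 1&\pm2\end{pmatrix}\in\{3,-5\}.
\]
These numbers are odd, so $m_2(G)=54$ by (\ref{split}) and (\ref{reduce}). They are not units, so no $\phi_\alpha$ is unimodular, and $h(G)\geq55$ by Lemma \ref{lower}. For the same reason, $h(G*G)\geq109$.

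For the upper bounds, consider
\[
K=\begin{pmatrix}2&1&0&0&0\\ 1&2&1&0&0\\ 0&1&1&1&0\\ 0&0&1&2&1\\ 0&0&0&1&-2\end{pmatrix},
\]
whose leading principal minors are $2,3,1,-1,1$. Its leading $3\times3$ block is unimodular and contains a form $A_T$ as its leading $2\times2$ block. Adding $U$, we may apply Proposition \ref{doubled} with $n=11$, and we get $h(G)\leq11+44=55$. The matrix $K$ is also unimodular, and deleting its third row and column leaves a sum of two forms $A_T$. Proposition \ref{doubled}, applied to two disjoint copies of $\Delta_T$ with $n=21$, gives $h(G*G)\leq21+88=109$.
\end{proof}

The saving in $G*G$ comes from the fact that 3 and 5 are coprime. A similar mechanism makes the deficiency of groups non-additive \cite{HLM}.

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $T$ be the $E_8$ tree, with three arms of lengths $1,2,4$ attached to a central vertex. Then $\Delta_T$ has 40 vertices and 47 edges, so the RAAG $G$ of $D(\Delta_T)$ has $b_2(G)=228$. With all signs positive, $A_T$ is the unimodular form $E_8$. Proposition \ref{doubled} with $n=40$ gives $h(G)=228$.

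We claim that every unimodular $A_T$ is definite. Diagonalize it over the rationals, working inward along each arm. The pivots on an arm are $d_1=2\epsilon_1$ and $d_{j+1}=2\epsilon_{j+1}-1/d_j$. By induction, $d_j$ has the sign of $\epsilon_j$ and $|d_j|\geq(j+1)/j$, with equality only if $\epsilon_1=\dots=\epsilon_j$. The pivot at the center has absolute value at least $2-\frac12-\frac23-\frac45=\frac1{30}$. Hence $|\det A_T|\geq2\cdot3\cdot5/30=1$. Equality forces all the $\epsilon_u$, and so all the pivots, to have the same sign. This proves the claim.

By Lemma \ref{lower}, (\ref{split}) and (\ref{reduce}), every realizing manifold has an even intersection form of signature $\pm8$. Its first homology is torsion free, so it is spin. As in \cite{ME}, Rokhlin's theorem \cite{Ro}, that a closed smooth spin 4-manifold has signature divisible by 16, shows that it has no smooth structure.
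\end{proof}

\subsection{An obstruction at the prime 3}
In the example of Theorem \ref{counter} the determinant could be either 3 or $-5$, so no single prime detects the failure. We now arrange for two odd cycles to share their coefficients, so that the determinant is always divisible by 3.

\begin{proof}[Proof of Theorem \ref{gap}]
Take vertices $v_i,u_i,w_i,y_i$ for $i\in\Z_7$, and let $\Theta$ be the union of the 28 cliques
\begin{gather*}
(u_i,v_{i-1},v_i,v_{i+1}),\qquad(v_i,u_{i-1},w_i,u_{i+1}),\\
(u_i,w_{i-1},y_i,w_{i+1}),\qquad(w_i,y_{i+1},w_{i+1},y_i).
\end{gather*}
We call these cliques \emph{squares}, with the vertices in the cyclic order shown. There are 56 \emph{sides}, namely $v_iv_{i+1}$, $v_iu_{i\pm1}$, $u_iw_{i\pm1}$, $w_iy_{i\pm1}$ and $w_iy_i$. There are also 56 \emph{diagonals}, which come in the opposite pairs
\[
(v_{i-1}v_{i+1},\,u_iv_i),\quad(v_iw_i,\,u_{i-1}u_{i+1}),\quad(u_iy_i,\,w_{i-1}w_{i+1}),\quad(y_iy_{i+1},\,w_iw_{i+1}).
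\]
The first diagonal in each pair is private, since its ends have only two common neighbors.

A 4-clique that is not a square avoids these private edges, so it lies within two consecutive families of the list $v,u,w,y$. In the families $v,u$ it would need two vertices from each, but the common neighbors $u_i,u_{i+1}$ of $v_i,v_{i+1}$ are not adjacent. In the families $u,w$ there is none: the $w_i$ span no 4-clique, the $u_i$ span no triangle, each $u_i$ has two neighbors $w_j$, and two vertices $u_i$ share at most one of these. In the families $w,y$ we find only $\{y_i,w_{i-1},w_i,w_{i+1}\}$, in which no two sides are opposite.

After the diagonals are cancelled, $\phi_\alpha$ is therefore a weighted adjacency matrix on the 56 sides, with two links for each square. The sides $w_iy_i$ form a cycle of length 7. The other sides are linked in the order
\[
w_{i+1}y_i,\ \ u_iw_{i-1},\ \ v_{i-1}u_{i-2},\ \ v_{i-2}v_{i-3},\ \ u_{i-3}v_{i-4},\ \ w_{i-4}u_{i-5},\ \ y_{i-5}w_{i-6},\ \ w_{i-5}y_{i-6},\ \dots
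\]
Seven steps shift the index by $-6$, so these sides form one cycle of length 49.

Suppose that the squares have coefficients $\pm1$, and let $\eta_1,\eta_2$ be the products of the weights around the two cycles. Orient $w_iy_i$ from $w_i$ to $y_i$, and orient every other side from index $j$ to index $j+1$. A square $(p,q,r,s)$ of one of the first three types gives the weights $\alpha(q,p,r,s)$ and $\alpha(q,r,p,s)$, whose product is $-1$. A square of the fourth type gives $\alpha(w_i,y_i,w_{i+1},y_{i+1})$ and $\alpha(w_i,y_{i+1},y_i,w_{i+1})$, which are equal. Hence $\eta_1\eta_2=(-1)^{21}=-1$.

Add two new edges $g,g'$, and join each edge of the sequence $w_0y_0,\,g,\,g',\,v_0v_1$ to the next. The first and last are disjoint, so this creates just three 4-cliques, and their cross edges are private. The resulting graph has $112+14=126$ edges. Let $G_1$ be its RAAG.

If one of the 28 squares or three joins has coefficient zero, then $\phi_\alpha$ is singular. If all 31 coefficients are $\pm1$, cancellation leaves a $58\times58$ matrix describing the two odd cycles connected by a path of three links. Its determinant is a sum over the ways to cover the 58 indices by disjoint links and cycles. There are two ways: the unique perfect matching, and the two cycles together with the middle link. So
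\[
\pm\det\phi_\alpha=(-1)^{29}+(2\eta_1)(2\eta_2)(-1)=3.
\]
Thus $m_2(G_1)=126$. Every element of $\Z_3$ lifts to $0$ or $\pm1$, so $m_3(G_1)\leq125$.

Finally, glue $k$ copies of the graph at one vertex. The form becomes an orthogonal sum, so the resulting group has $b_2=m_2=126k$ and $m_3\leq125k$. Lemma \ref{lower}(a) gives $h\geq127k$.
\end{proof}

\section{Encoding Hilbert's tenth problem}\label{hilbert}

By Proposition \ref{complete}, it suffices to encode a Diophantine equation in the condition that $B_\alpha$ be unimodular. The coefficient of a 4-clique appears three times in $B_\alpha$, so it can serve as a variable that is used three times. A join supplies an entry $\pm1$ whose sign we cannot control. We begin by producing an entry $\pm2$.

\subsection{A graph that supplies the number 2}
Take vertices $z$ and $s_i,u_i,v_i$ for $i\in\Z_5$. Let $\Omega$ be the union of the 15 \emph{distinguished} cliques with coefficients
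\begin{gather*}
a_i=\alpha(s_i,v_i,v_{i+1},u_{i+1}),\qquad b_i=\alpha(s_i,v_i,v_{i-1},u_{i-1}),\\
c_i=\alpha(s_i,u_{i+1},z,u_{i-1}),
\end{gather*}
and let $S=\{s_i\}$.

\begin{lemma}\label{two}
The graph $\Omega$ is coned, with 30 rows and 30 columns. Each distinguished clique contains a private row, and the columns opposite these 15 rows are distinct. If all $a_i,b_i,c_i$ are $\pm1$, then deleting these rows and columns from $B_\alpha$ leaves a block sum $Z_1\oplus Z_2$ of square matrices with
\[
\{|\det Z_1|,|\det Z_2|\}=\{0,2\}.
\]
Deleting any one row and any one column from $Z_j$ leaves a matrix of determinant $\pm1$.
\end{lemma}

\begin{proof}
The 30 columns are $v_iv_{i+1}$, $v_iu_i$, $v_iu_{i\pm1}$, $u_{i-1}u_{i+1}$ and $zu_i$. The $v_i$ span a 5-cycle, so do the $u_i$, and $z$ is adjacent to no $v_i$. A 4-clique missing $S$ would thus consist of $v_i,v_{i+1}$ and their common neighbors $u_i,u_{i+1}$, which are not adjacent. So $\Omega$ is coned.

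The six neighbors of $s_i$ are $v_i,v_{i\pm1},u_{i\pm1},z$. They span four triangles: three from the distinguished cliques, and $v_iu_{i-1}u_{i+1}$. Hence the rows $s_iv_{i\pm1}$ and $s_iz$ are private, with opposite columns $v_iu_{i\pm1}$ and $u_{i-1}u_{i+1}$. Deleting these rows and columns removes every entry that comes from the fourth triangle. The remaining entries are as follows.
\[
\begin{array}{lll}
\text{row }s_iv_i: & a_i\text{ in column }v_{i+1}u_{i+1}, & b_i\text{ in column }v_{i-1}u_{i-1};\\
\text{row }s_iu_{i+1}: & a_i\text{ in column }v_iv_{i+1}, & c_i\text{ in column }zu_{i-1};\\
\text{row }s_iu_{i-1}: & -b_i\text{ in column }v_{i-1}v_i, & -c_i\text{ in column }zu_{i+1}.
\end{array}
\]
The first line is a $5\times5$ block $Z_1$, and the other two lines form a $10\times10$ block $Z_2$. In each block the nonzero entries link the rows and columns into a single cycle, because 2 and 3 generate $\Z_5$. So each determinant has two terms, whose permutations differ by a 5-cycle and a 10-cycle respectively. With $a=\prod a_i$, $b=\prod b_i$ and $c=\prod c_i$, we get
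\[
\det Z_1=\pm(a+b),\qquad\det Z_2=\pm c(a-b).
\]
Deleting a row and a column from such a cycle leaves paths with a unique perfect matching, which proves the last statement.
\end{proof}

\subsection{From matrices to graphs}

\begin{defn}
A \emph{pattern} is a square matrix whose entries are $0$, $1$, $2$ or variables, in which each variable occurs exactly three times. An \emph{instance} is obtained by giving integer values to the variables and then changing the signs of any of the entries.
\end{defn}

\begin{prop}\label{pattern}
From a pattern one can construct a coned graph, with equally many rows and columns, that has the following properties. The determinant of each instance equals $\pm\det B_\alpha$ for some $\alpha$. If some $B_\alpha$ is unimodular, then some instance is unimodular.
\end{prop}

\begin{proof}
By an \emph{isolated row} or \emph{isolated column} we mean a component consisting of one edge, with one or no vertex in $S$ respectively. Start with the disjoint union of the following graphs.
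\begin{itemize}
\item An isolated row $r_i$ and an isolated column $c_j$ for each row $i$ and column $j$ of the pattern.
\item For each variable $x$, a 4-clique with one vertex in $S$, whose coefficient will be the value of $x$. Its matrix consists of three $1\times1$ blocks $(\pm x)$. Assign one block to each occurrence of $x$.
\item For each entry 2, a copy of $\Omega$. Assign both of its blocks $Z_1,Z_2$ to that entry.
\end{itemize}
For each entry 1, in position $(i,j)$, join $r_i$ to $c_j$. For each block $Z$, assigned to position $(i,j)$, choose a row $r_Z$ and a column $c_Z$ of $Z$. Add a new isolated column $c'$ and a new isolated row $r'$, and make the four joins
\[
(r_i,c'),\qquad(r_Z,c'),\qquad(r',c_Z),\qquad(r',c_j).
\]
Every join is between a row and a column. The 4-cliques and the copies of $\Omega$ are joined only to edges $r'$ and $c'$, no two of which are joined to each other. So Lemma \ref{joins} applies, and the graph is coned. Each join adds two rows and two columns, so $B_\alpha$ is square.

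Call $\alpha$ \emph{normalized} if all joins and all distinguished cliques of the copies of $\Omega$ have coefficient $\pm1$. Each of these cliques has a private edge, so $\alpha$ is normalized whenever $B_\alpha$ is unimodular. Suppose now that $\alpha$ is normalized. Delete the cross edges, and the rows and columns deleted in Lemma \ref{two}. This changes $\det B_\alpha$ at most by a sign.

For a block $Z$, let $Z^+$ be the submatrix obtained by bordering $Z$ with the row $r'$ and the column $c'$. Up to sign, $\det Z^+$ is the minor of $Z$ with $r_Z$ and $c_Z$ deleted, so it is $\pm1$. (For a $1\times1$ block this minor is empty and equals 1.) The entry of $(Z^+)^{-1}$ in position $(c',r')$ is therefore $\pm\det Z$. The only other nonzero entries in the rows and columns of $Z^+$ are in positions $(r_i,c')$ and $(r',c_j)$. So taking the Schur complement of $Z^+$ adds $\pm\det Z$ to the entry in position $(r_i,c_j)$ and changes nothing else.

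After doing this for all blocks we are left with an instance of the pattern, since $\pm\det Z_1\pm\det Z_2=\pm2$. Every instance arises in this way, because the coefficients of the joins $(r_i,c')$ and $(r_i,c_j)$ control the signs of the entries independently.
\end{proof}

\subsection{From equations to matrices}
A \emph{signed system} is a finite list of equations $\pm t_1\pm\dots\pm t_k=0$, where each term $t_i$ is a possibly empty product of variables and 2's. A \emph{solution} is an assignment of integers to the variables for which each equation holds with some choice of signs. The next lemma uses Valiant's device \cite{Va} for writing a polynomial as a determinant.

\begin{lemma}\label{system}
From a signed system one can construct a pattern such that every instance has odd determinant, and some instance is unimodular if and only if the system has a solution.
\end{lemma}

\begin{proof}
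Replace the occurrences of each variable $x$ by distinct variables $x_1,x_2,\dots$, and add the equations $\pm x_j\pm x_{j+1}=0$. This does not affect solvability, and now each variable occurs at most three times.

For each equation we build a block, starting with a single index $0$ and with zero in every position not mentioned below. Write each of the terms $1,4t_1,\dots,4t_k$ as a word $y_1\cdots y_n$ in the symbols $1$, $2$ and the variables, with $n\geq2$. For each word add new indices $i_1,\dots,i_{n-1}$ with diagonal entries $1$, and put $y_1,\dots,y_n$ in the positions
\[
(0,i_1),\ (i_1,i_2),\ \dots,\ (i_{n-1},0).
\]
A permutation contributing to the determinant runs around exactly one of these cycles and fixes the other indices. So the instances of the block have the determinants
\[
\pm1+4(\pm t_1\pm\dots\pm t_k),
\]
and every choice of signs occurs. Such a number is odd, and it is $\pm1$ exactly when the expression in parentheses vanishes.

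Take the block sum over all equations. Then add blocks $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ until each variable $x$ occurs exactly three times.
\end{proof}

It remains to deal with the uncontrolled signs. Congruences mod 8 will determine them.

\begin{lemma}\label{signs}
From $P\in\Z[x_1,\dots,x_n]$ one can construct a signed system that has a solution if and only if $P$ has an integer zero.
\end{lemma}

\begin{proof}
By introducing new unknowns, we can express $P=0$ as a list of conditions of the four forms
\begin{equation}\label{basic}
x=0,\qquad x\in\{1,-1\},\qquad x+y=2z,\qquad z=x+y+8xy.
\end{equation}
Indeed, the first and third forms express doubling. They then express addition, since $z=x+y$ is equivalent to $(2x)+(2y)=2z$. The fourth form then expresses multiplication, since $z=xy$ is equivalent to $x+y+8z=x+y+8xy$. The constant $1$ is the square of $\pm1$.

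For each unknown $x$ introduce variables $X$ and $\xi$, and the equation $\pm X\pm8\xi\pm1=0$. It says that $X\equiv\pm1\pmod8$. Changing the sign of a variable preserves the solutions of a signed system, so we may assume that $X=1+8x$ with $x\in\Z$. Replace the conditions (\ref{basic}) respectively by
\[
\pm X\pm1=0,\qquad\pm X\pm8\pm1=0,\qquad\pm X\pm Y\pm2Z=0,\qquad\pm XY\pm Z=0.
\]
Since $X\equiv Y\equiv Z\equiv1\pmod8$, these are equivalent to
\[
X=1,\qquad X\in\{9,-7\},\qquad X+Y=2Z,\qquad XY=Z,
\]
which are the conditions (\ref{basic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Apply Lemma \ref{signs}, Lemma \ref{system}, Proposition \ref{pattern} and Proposition \ref{complete} in turn. Each construction is algorithmic. Let $G$ be the resulting RAAG. Some $B_\alpha$ has odd determinant, so $m_2(G)=b_2(G)$. Some $B_\alpha$ is unimodular if and only if $P$ has an integer zero. By Proposition \ref{complete}, this is equivalent to $h(G)=b_2(G)$, in either category, and hence to cohomological minimality. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, no algorithm decides whether an integer polynomial has an integer zero.
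\end{proof}

\section{Almost all RAAGs are cohomologically minimal}\label{almostall}

If the edges of a graph can be partitioned into 4-cliques, then 4-reductions give $h(G)=b_2(G)$. Such a partition requires all degrees to be divisible by 3 and the number of edges to be divisible by 6. We use other pieces to arrange these two conditions, and then appeal to design theory.

A graph on $n$ vertices is \emph{$(c,k,p)$-typical} if, for each $j\leq k$, every set of $j$ vertices has between $(1-c)p^jn$ and $(1+c)p^jn$ common neighbors.

\begin{theorem}[Keevash \cite{Ke}; see also {\cite[Theorem 1.1]{GKLO}}]\label{design}
For each $p\in(0,1]$ there are $c>0$, $k$ and $n_0$ with the following property. If a $(c,k,p)$-typical graph has at least $n_0$ vertices, all degrees divisible by 3, and a number of edges divisible by 6, then its edges can be partitioned into 4-cliques.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{random}]
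Take $c$ and $k$ from Theorem \ref{design}, assuming as we may that $c\leq1$ and $k\geq5$. By the Chernoff bound and a union bound, the random graph is $(c/2,k,p)$-typical with probability tending to 1. We prove the conclusion for every such graph $\Gamma$ with $n$ large. Since $m_2(G)$ is even,
\[
h(G)\geq2b_2(G)-m_2(G)\geq b_2(G)+\varepsilon(G).
\]
So it suffices to build a smooth manifold in $\mathcal M(G)$ with $b_2=b_2(G)+\varepsilon(G)$.

We use three kinds of pieces. Each \emph{covers} some edges and \emph{reserves} some others. Its relations hold in $G$, and together with the commutators of the reserved edges they imply the commutators of the covered edges.
\begin{enumerate}
\item[(a)] $T^2\times S^2$ covers one edge.
\item[(b)] $T^2\times\Sigma_2$, placed on a 6-clique $\{s,t,a,b,a',b'\}$, covers the nine edges meeting $\{s,t\}$ and the edge $a'b'$. It reserves $ab$.
\item[(c)] Suppose that $x$ and $y$ are both adjacent to all vertices of a triangle $uvw$. The piece $T^4$ on the elements $xy,u,v,w$ covers the triangle and the edges $xu,xv,yw$. It reserves $yu,yv,xw$.
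\end{enumerate}
The 4-reduction in (c) is also used in \cite{Hi}. Removing the edges it covers lowers the degree of $x$ by 2, that of $y$ by 1, and those of $u,v,w$ by 3. For (b) and (c), the value of $b_2$ equals the number of covered edges.

Use (a) once if $\varepsilon(G)=1$. Then use (b) at most twice, so that the number of uncovered edges is divisible by 6. Now list the vertices as $v_1,\dots,v_n$, and consider $i=1,\dots,n-1$ in turn. If the number of uncovered edges at $v_i$ is not divisible by 3, correct it with a piece (c) having $\{x,y\}=\{v_i,v_{i+1}\}$. This does not disturb the earlier vertices mod 3. At the end $v_n$ is also correct, since the sum of the uncovered degrees is divisible by 3.

We can choose these pieces so that no edge is covered or reserved twice. The first three at most can be placed on disjoint cliques, by typicality. For a piece (c), choose $u,v,w$ one at a time, avoiding vertices that already lie in more than $\sqrt n$ pieces and avoiding edges already used. Every vertex then lies in $O(\sqrt n)$ pieces, and each choice excludes $O(\sqrt n)$ vertices. On the other hand, any four or fewer vertices have at least $p^4n/2$ common neighbors. So the choices can be made.

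The uncovered edges include all the reserved ones. They form a graph that differs from $\Gamma$ by $O(\sqrt n)$ edges at each vertex, and is therefore $(c,k,p)$-typical for large $n$. Partition it into 4-cliques by Theorem \ref{design}, and use a piece $T^4$ for each. Lemma \ref{assemble} gives a smooth manifold with fundamental group $G$ and $b_2=b_2(G)+\varepsilon(G)$.
\end{proof}

\section{Concluding Remarks}

Hildum also suggested that realizing manifolds for RAAGs can always be built from products of surfaces, and so with signature zero \cite[Section 7]{Hi}. This fails for the group in Theorem \ref{counter}, whose realizing manifolds have odd signature, and for the cohomologically minimal group in Theorem \ref{smooth}. We have not tried to find the smallest counterexample to Conjecture \ref{conj}, and we have not determined the exact value of $h$ in Theorem \ref{gap}.

All our lower bounds for $h$ come from the integral forms $\phi_\alpha$. Let $\ell(G)$ be the least rank of a unimodular lattice into which some $\phi_\alpha$, with $\alpha\in H_4(G;\Z)$, embeds primitively. The proof of Lemma \ref{lower} shows that
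\[
h(G)\geq\ell(G)\geq2b_2(G)-m_p(G)
\]
for every prime $p$. We have $h=\ell$ for the groups in Theorems \ref{counter}, \ref{random} and \ref{smooth}. Section \ref{hilbert} shows that $\ell$ is not computable either, so Theorem \ref{undecidable} does not settle the following question, which we leave open.

\begin{question}
Is $h(G)=\ell(G)$ for every RAAG $G$?
\end{question}

By Theorem \ref{smooth}, the answer is no for smooth manifolds.

\end{document}
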